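# Global V-Representability in Linear-Response Time-Dependent Density Functional Theory: The Exact Kernel of Atoms and Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the non-interacting $V$-representability problem of time-dependent density functional theory (TDDFT) at first order around the ground state, for $N$ electrons in $\mathbb R^3$ with Coulomb repulsion and point nuclei. Assuming that the interacting and static Kohn–Sham ground states exist and are non-degenerate, we construct the exact frequency-dependent exchange-correlation kernel and recover the interacting response function from the Dyson equation. More is true when the logarithm of the density is Lipschitz, which we prove for closed-shell atoms and two-electron molecules. The kernel is then a bounded operator, Casida's equation is exact, and the first-order interacting density is reproduced for all times by a unique Kohn–Sham potential. The memory kernel of this potential is bounded, and its norm is at least $8/3$ times the correlation kinetic energy per electron. For two electrons, all the results are unconditional.

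## 1 Introduction

Kohn–Sham density functional theory [HK64, KS65] describes the ground state of $N$ interacting electrons by means of $N$ independent electrons with the same density $\rho$. The existence of a local potential with this property is a hypothesis, called non-interacting $V$-representability, and it can fail for a Coulomb molecule [OAI26]. Time-dependent density functional theory (TDDFT) raises a second question. Once the ground state is represented, can the independent electrons also follow the density of the driven system?

The classical answers [RG84, vL99] use Taylor expansions in time, which Coulomb singularities rule out [FLLS16]. Lauritsen, Lewin and Oldenburg proved existence and uniqueness of the time-dependent potential without such expansions, first for densities analytic in space [LLO26a] and then in Sobolev spaces [LLO26b]. Their theorems hold on a torus, for short times, and exclude point nuclei. Cancès and Duez [CD26] obtained $V$-representability for all times in the Hubbard dimer. Our aim is to reach all times for atoms and molecules, in the regime in which TDDFT is mostly used.

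This regime is linear response. Excitation energies and optical spectra are computed from the Dyson equation [GK85, PGG96]
$$\chi(z)=\chi_s(z)+\chi_s(z)f(z)\chi(z),\tag{1.1}$$
or from Casida's reformulation of it [Cas95]. Here $\chi$ and $\chi_s$ are the interacting and Kohn–Sham response functions at frequency $z$, and $f$ is the Hartree-exchange-correlation kernel. The method is said to be exact in principle because one formally sets $f=\chi_s^{-1}-\chi^{-1}$.

To our knowledge, this definition has not been justified for any three-dimensional Coulomb system. The response functions are injective away from the real axis [NS87, vL01], but need not be injective on it [MK87]. Their inverses are unbounded, and the static response is compact on the usual spaces of potentials [Gar21]. Moreover, (1.1) requires the range of $\chi$ to lie in that of $\chi_s$, which is the $V$-representability problem at first order. The existing mathematical theory of (1.1) concerns the random phase approximation [CDF25] and other adiabatic, that is frequency-independent, kernels [Cor24]. In one dimension, the static problem is well posed between $H^1$ densities and $H^{-1}$ potentials [Sut+24, CL25], and exact kernels have been computed numerically [WEG21].

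In this work, we construct the exact kernel in $\mathbb R^3$ with all Coulomb singularities present. If $\log\rho$ is Lipschitz, we prove first-order $V$-representability for all times and the exactness of the Dyson and Casida equations (Theorem 2.2). This covers closed-shell atoms having a Kohn–Sham ground state, and it covers helium and $\mathrm H_2$ without any hypothesis. For general molecules, we prove that the kernel exists and determines $\chi$, and we obtain $V$-representability in an explicit range of frequencies (Theorem 2.5). We do not prove the time-dependent statement in $\mathbb R^3$ when $\log\rho$ is not Lipschitz, and we make no claim beyond first order.

We write $\chi^{-1}$ as a Schur complement, as in the projection method of [Mor65], and evaluate it on deformations of the ground state by a displacement field. Such deformations were used in [GTVT10, NTPV10] to compute the infinite-frequency kernel formally, and the viscoelastic form of the memory goes back to [VUC97]. The new ingredient is Proposition 4.4, which shows that the unbounded part of $\chi^{-1}$ depends only on $\rho$. This part therefore cancels in $f$.

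Section 2 contains the setting and the main results. In Section 3 we invert the response function, and in Section 4 we isolate the unbounded part of the inverse. Theorems 2.2 and 2.5 are proved in Sections 5 and 6. In Section 7 we bound the memory from below and compare adiabatic and exact excitation energies. The remaining proofs are collected in Section 8.

## 2 Statement of the problem

### 2.1 The interacting and non-interacting models

Let $N\ge2$. Wavefunctions are antisymmetric spinor-valued functions of $\mathbf x=(x_1,\dots,x_N)\in\mathbb R^{3N}$, and the product of two wavefunctions includes the sum over spins. We set
$$[\![F]\!](x):=N\int F(x,x_2,\dots,x_N)\,dx_2\cdots dx_N .$$
For finitely many nuclei of charges $Z_m>0$, let $v(x):=-\sum_mZ_m|x-R_m|^{-1}$. The two Hamiltonians are
$$H=\sum_{j}\big(-\Delta_j+v(x_j)\big)+\sum_{j<k}\frac1{|x_j-x_k|},\qquad H_s=\sum_j\big(-\Delta_j+v_s(x_j)\big).$$

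**Assumption 2.1.**

(i) $E:=\inf\sigma(H)$ is a simple isolated eigenvalue. We denote by $\Psi$ a real normalized eigenfunction and by $\rho=[\![\Psi^2]\!]$ its density.

(ii) There is a real potential $v_s$ with $v_s-v\in L^\infty(\mathbb R^3)$ such that $\inf\sigma(H_s)$ is a simple isolated eigenvalue, whose normalized eigenfunction $\Phi$ has density $\rho$.

By (ii), $N$ is even and $\Phi$ is the closed-shell determinant built on the $N/2$ lowest eigenfunctions $\varphi_i$ of $-\Delta+v_s$, which we take real. The lowest one is strictly positive, so $\rho=2\sum_i\varphi_i^2>0$.

An index $s$ always denotes the Kohn–Sham counterpart of an interacting object. The ionization energy is $I:=\inf\sigma_{\rm ess}(H)-E>0$, and $I_*:=\min(I,I_s)$.

### 2.2 Formulation of the first-order $V$-representability problem

Let $L^2_\rho$ and $H^1_\rho$ be the Lebesgue and Sobolev spaces with weight $\rho$, with $\langle g',g\rangle_\rho=\int\overline{g'}g\rho$. We set
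$$\mathfrak h:=\Big\{g\in L^2_\rho\ \Big|\ \int g\rho=0\Big\},\qquad\mathfrak h^1:=\mathfrak h\cap H^1_\rho,$$
and denote by $\mathfrak h^1_c$ the space of compactly supported elements of $\mathfrak h^1$. Density variations are written $\rho g$ with $g\in\mathfrak h$. Potentials are also taken in $\mathfrak h$, which fixes their additive constant. Since $\rho$ decays exponentially, uniform electric fields are allowed.

Let $L$ be the restriction of $H-E$ to $\mathcal H:=\Psi^\perp$. Its form domain $\mathcal H^1:=\mathcal H\cap H^1$ is equipped with the scalar product $a(Y,X):=\langle L^{1/2}Y,L^{1/2}X\rangle$, whose norm $\|\cdot\|_a$ is equivalent to the $H^1$ norm. The operator $B:\mathfrak h\to\mathcal H$ and its adjoint are
$$Bu=\sum_ju(x_j)\Psi,\qquad B^*X=\frac{[\![\Psi X]\!]}{\rho},\qquad\|B\|\le\sqrt N .$$

If $H$ is perturbed by $\varepsilon\sum_ju(t,x_j)$ for $t\ge0$, the first-order correction to the wavefunction solves $i\dot\psi=L\psi+Bu$ with $\psi(0)=0$. The first-order correction to the density is $\rho\,(\chi\star u)$, where (see [CDF25])
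$$(\chi\star u)(t):=-2\int_0^tB^*\sin\big((t-t')L\big)Bu(t')\,dt' .\tag{2.1}$$
The transform $\int_0^\infty e^{izt}\cdot\,dt$ turns this convolution into multiplication by
$$\chi(z)=-2B^*L(L^2-z^2)^{-1}B,\qquad z\notin\pm\sigma(L).\tag{2.2}$$
The **first-order non-interacting $V$-representability problem** is the following:
$$\text{given }u,\text{ find }u_s\text{ such that }\chi_s\star u_s=\chi\star u\text{ on }[0,T].\tag{2.3}$$

We also need the space $\mathcal R:=B^*\mathcal H^1$ of density variations of finite energy, with the quotient norm, and its anti-dual $\mathcal R'$. Formula (2.2) extends $\chi(z)$ to a bounded map $\mathcal R'\to\mathcal R$.

### 2.3 Main results

Our first theorem uses the condition
$$\nabla\log\rho\in L^\infty(\mathbb R^3).\tag{2.4}$$

**Theorem 2.2 (Global $V$-representability and exactness of linear-response TDDFT).** *Suppose that Assumption 2.1 and (2.4) hold. There exist a bounded self-adjoint operator $f_0$ on $\mathfrak h$ and a uniformly bounded, strongly continuous family $(K(t))_{t\ge0}$ of self-adjoint operators, all preserving real functions, such that*
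$$(\mathcal Fg)(t):=f_0\,g(t)+\int_0^tK(t-t')\dot g(t')\,dt',\qquad f(z):=f_0-iz\int_0^\infty e^{izt}K(t)\,dt\tag{2.5}$$
*have the following properties.*

(i) V-representability. *Let $T>0$ be arbitrary and $u\in W^{1,1}(0,T;\mathfrak h)$. Problem (2.3) has exactly one solution in $L^1(0,T;\mathfrak h)$, namely $u_s=u+\mathcal F(\chi\star u)$. It is continuous in time and, with $C$ independent of $T$ and $u$,*
$$\|u_s(t)-u(t)\|_\rho\le Ct\Big(\|u(0)\|_\rho+\int_0^t\|\dot u\|_\rho\Big).$$

(ii) Self-consistency. *For the same $u$, the linearized Kohn–Sham equation $g=\chi_s\star(u+\mathcal Fg)$ has exactly one solution in $W^{1,1}(0,T;\mathfrak h)$, namely $g=\chi\star u$.*

(iii) Dyson equation. *The function $f$ extends holomorphically from $\operatorname{Im}z>0$ to $\mathbb C\setminus\Sigma$, for a closed set $\Sigma\subset\mathbb R$ not containing $0$. The points of $\Sigma\cap(-I_*,I_*)$ are isolated and are at most simple poles. For $z\notin\mathbb R$, $f(z)$ is the only bounded operator satisfying (1.1), and $1-\chi_s(z)f(z)$ is invertible.*

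(iv) Casida equation. *Let $\omega>0$, $\omega\notin\Sigma$. The solutions $X\in\mathcal H^1_s$ of*
$$L_sX+2B_sf(\omega)B_s^*X=\omega^2L_s^{-1}X\tag{2.6}$$
*are in linear one-to-one correspondence with the elements $\Theta$ of $\ker(H-E-\omega)$, through the equality of transition densities $B_s^*X=B^*\Theta$.*

Equation (2.6) takes Casida's usual form in the unknown $L_s^{-1/2}X$. The Hartree kernel is bounded on $\mathfrak h$ by Hardy's inequality, so the exchange-correlation part of $f(z)$ is bounded too.

**Proposition 2.3 (Atoms and two-electron molecules).**

(i) *If there is a single nucleus, Assumption 2.1 implies (2.4).*

(ii) *If $N=2$ and $\sum_mZ_m>1$, then Assumption 2.1 and (2.4) both hold.*

The proof is given in Section 8.4.

**Remark 2.4.** On a flat torus with periodic Coulomb potentials, (2.4) is automatic because $\rho$ is positive and Lipschitz. The proof of Theorem 2.2 applies unchanged, for any configuration of point nuclei satisfying Assumption 2.1.

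In $\mathbb R^3$, one expects (2.4) to fail for some molecules whose highest orbital has a nodal plane [GGB16]. We measure this failure by
$$\alpha:=\limsup_{|x|\to\infty}\frac1{|x|}\log\Big(\int_{\mathbb B(x,2)}\rho\int_{\mathbb B(x,1)}\rho^{-1}\Big)\ge0,$$
where $\mathbb B(x,r)$ is the ball of center $x$ and radius $r$. Condition (2.4) gives $\alpha=0$. A density comparable to $(x\cdot e_3)^2e^{-2\kappa|x|}+e^{-2\kappa'|x|}$, with $\kappa'\ge\kappa$, has $\alpha=\kappa'-\kappa$.

**Theorem 2.5 (The exact kernel of a general molecule).** *Suppose only that Assumption 2.1 holds.*

(i) Invertibility. *For $z\notin\mathbb R$, the maps $\chi(z):\mathcal R'\to\mathcal R$ and $\chi_s(z):\mathcal R_s'\to\mathcal R_s$ are isomorphisms, and $\mathfrak h^1_c$ is a dense subspace of both $\mathcal R$ and $\mathcal R_s$. Hence $f(z):=\chi_s(z)^{-1}-\chi(z)^{-1}$ is a sesquilinear form on $\mathfrak h^1_c$.*

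(ii) Local boundedness. *On functions supported in any given ball, $f(z)$ is bounded for the $L^2$ norm. It has the holomorphic extension and the pole structure described in Theorem 2.2 (iii).*

(iii) Dyson equation. *Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $\mathfrak h^1_c$, such that each element of $\mathfrak h^1_c$ is an $H^1$ limit of elements of $\bigcup V_\nu$ supported in a common ball. Restrict the forms $\chi_s^{-1}$ and $f$ to $V_\nu$. For $z\notin\mathbb R$, the first restriction has an inverse $\chi_{s,\nu}$ and, denoting the second by $f_\nu$, the equation*
$$\chi_\nu=\chi_{s,\nu}+\chi_{s,\nu}f_\nu\chi_\nu$$
*has a unique solution. Extended by zero on $V_\nu^\perp$, it continues meromorphically across $(-I,I)$ and converges strongly to $\chi$, locally uniformly on $\mathbb C\setminus\pm\sigma(L)$.*

(iv) V-representability. *Let $u\in\mathfrak h$ be polynomially bounded, and let $z\notin\Sigma\cup\pm\sigma(L)\cup\pm\sigma(L_s)$ satisfy*
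$$|\operatorname{Re}z|<I-\alpha^2/4 .$$
*There is a unique $u_s\in\mathcal R_s'$ with $\chi_s(z)u_s=\chi(z)u$, and it is a function in $L^2_{\rm loc}(\mathbb R^3)$.*

By contour integration, (iii) recovers all the poles and residues of $\chi$ below the ionization threshold.

## 3 The inverse response function

The statements of Sections 3 and 4 are written for the interacting system. They hold for the Kohn–Sham system with the same proofs.

On $\mathcal H^1$, consider the form
$$q_z(Y,X):=a(Y,X)-z^2\langle Y,L^{-1}X\rangle=a\big(Y,(1-z^2L^{-2})X\big).$$
For $u\in\mathcal R'$ and $z\notin\pm\sigma(L)$, we have $\chi(z)u=-2B^*X$, where $X\in\mathcal H^1$ is the unique solution of
$$q_z(Y,X)=\langle B^*Y,u\rangle_\rho\qquad\text{for all }Y\in\mathcal H^1.\tag{3.1}$$

We call $X\in\mathcal H^1$ a *lift* of $g$ if $B^*X=g$. Two lifts differ by an element of the closed subspace $\mathcal N:=\mathcal H^1\cap\ker B^*$. Let $P$ be the $a$-orthogonal projection onto $\mathcal N$. The operator $PL^{-2}$ is bounded, positive and injective on $(\mathcal N,a)$, so we can define the self-adjoint operator
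$$M:=\big(PL^{-2}|_{\mathcal N}\big)^{-1/2}.$$
By the min-max principle, $M\ge\inf\sigma(L)>0$, and the spectrum of $M$ below $I$ is discrete. The exceptional set in the main theorems is
$$\Sigma:=\pm\big(\sigma(M)\cup\sigma(M_s)\big).$$

Let $z\notin\pm\sigma(M)$ and $\Lambda_z:=P(1-z^2L^{-2})$. Each $g\in\mathcal R$ has exactly one lift $X_z(g)$ such that $q_z(\cdot,X_z(g))$ vanishes on $\mathcal N$. In terms of an arbitrary lift $X$, it is
$$X_z(g)=X-(1-z^2M^{-2})^{-1}\Lambda_zX .$$
We set $S_z(g',g):=q_z(X',X_z(g))$, which does not depend on the lift $X'$ of $g'$. Explicitly,
$$S_z(g',g)=q_z(X',X)-a\big(\Lambda_{\bar z}X',(1-z^2M^{-2})^{-1}\Lambda_zX\big).\tag{3.2}$$
This is a bounded form on $\mathcal R$, which we identify with an operator $S_z:\mathcal R\to\mathcal R'$.

**Proposition 3.1.** *If $z\notin\pm(\sigma(M)\cup\sigma(L))$, then $\chi(z):\mathcal R'\to\mathcal R$ is an isomorphism with inverse $-\frac12S_z$. If $\omega>0$ and $\omega\notin\sigma(M)$, then $B^*$ is a bijection from $\ker(L-\omega)$ onto $\ker S_\omega$.*

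*Proof.* Test (3.1) first against $Y\in\mathcal N$ and then against all $Y$. It is equivalent to the two conditions $X=X_z(g)$ and $S_zg=u$, where $g=B^*X$. This proves the first assertion. The second is the case $u=0$, since $q_\omega(\cdot,X)=0$ means $LX=\omega X$. ∎

## 4 Cancellation of the unbounded parts

We call $\Omega$ *admissible* if it is a closed ball, or if $\Omega=\mathbb R^3$ and (2.4) holds. Constants hidden in $\lesssim$ may depend on the system and on $\Omega$.

Write the ground-state equation as $\Delta\Psi=\mathcal V\Psi$. Then
$$|\mathcal V|\lesssim\Upsilon:=1+\sum_{j,m}|x_j-R_m|^{-1}+\sum_{j<k}|x_j-x_k|^{-1},$$
and Hardy's inequality gives $\|\Upsilon X\|\lesssim\|X\|_{H^1}$. We set $\tau:=[\![|\nabla\Psi|^2]\!]$, with the gradient taken in all $3N$ variables, and
$$\bar\rho(x):=\int_{\mathbb B(x,1)}\rho,\qquad b:=\tfrac12\nabla\log\rho .$$

**Lemma 4.1.** *The function $\sqrt\rho$ is Lipschitz, and $\tau\lesssim\bar\rho$ on $\mathbb R^3$. On an admissible set,*
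$$\tau\lesssim\rho,\qquad|b|\lesssim1,\qquad|\operatorname{div}b|\lesssim1+\sum_m|x-R_m|^{-1}.$$

The proof is given in Section 8.1. For a vector field $\xi$ supported in an admissible set, let
$$D\xi:=\sum_j\xi(x_j)\cdot\Psi_j,\qquad\Psi_j:=\nabla_j\Psi-b(x_j)\Psi .$$
We have $[\![\Psi\Psi_1]\!]=0$, so $D\xi\in\mathcal H$. Lemma 4.1 gives $\|D\xi\|\lesssim\|\xi\|_\rho$.

In the next lemma, $g$ need not have mean zero. We then define $Bg$ by the same formula and read $a$ as the form of $H-E$.

**Lemma 4.2.** *Let the function $g$ and the vector field $\xi$ belong to $H^1_\rho$ and be supported in an admissible set $\Omega$. Let $X\in\mathcal H^1$. Then:*

(i) $\|Bg\|_{H^1}\lesssim\|g\|_{H^1_\rho}$, $\ \|D\xi\|_{H^1}\lesssim\|\xi\|_{H^1_\rho}$, *and* $\|\mathbb 1_\Omega\nabla B^*X\|_\rho\lesssim\|X\|_{H^1}$;

(ii) $a(X,Bg)=\langle\nabla B^*X,\nabla g\rangle_\rho-2\langle X,D\nabla g\rangle$ *and* $a(Bg,Bg)=\|\nabla g\|_\rho^2$;

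(iii) $|\langle X,D\nabla g\rangle|\lesssim\|X\|_{H^1}\|g\|_\rho$ *and* $|\operatorname{Re}\langle Bg,D\nabla g\rangle|\lesssim\|g\|_\rho^2$;

(iv) *if $\rho g=-\operatorname{div}(\rho\xi)$, then $Bg-2D\xi$ is a lift of $g$.*

**Lemma 4.3.** *Let $\Omega$ be admissible. There is a linear map sending each $g\in\mathfrak h$ supported in $\Omega$ to a vector field $\xi_g$ supported in $\Omega$, with*
$$-\operatorname{div}(\rho\xi_g)=\rho g,\qquad\|\xi_g\|_{H^1_\rho}\lesssim\|g\|_\rho .$$
*If $\Omega=\mathbb R^3$, the operator $A:=-\rho^{-1}\operatorname{div}(\rho\nabla\,\cdot)$ on $\mathfrak h$, with form domain $\mathfrak h^1$, has a bounded inverse, and we take $\xi_g=\nabla A^{-1}g$.*

These lemmas are proved in Sections 8.2 and 8.3. They provide a lift whose energy is $\|\nabla g\|_\rho^2$, up to terms controlled without any derivative of $g$.

**Proposition 4.4.** *Let $g\in\mathfrak h^1$ be supported in an admissible set. Then $Ug:=Bg-2D\xi_g$ is a lift of $g$, and*
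$$\|Ug\|\lesssim\|g\|_\rho,\qquad\|PUg\|_a\lesssim\|g\|_\rho,\qquad\big|a(Ug,Ug)-\|\nabla g\|_\rho^2\big|\lesssim\|g\|_\rho^2 .\tag{4.1}$$

*Proof.* The vector $Ug$ is a lift by Lemma 4.2 (iv), and the first bound is clear. For $W\in\mathcal N$, Lemma 4.2 (ii) gives
$$a(W,Ug)=-2\langle W,D\nabla g\rangle-2a(W,D\xi_g).\tag{4.2}$$
It also gives $a(Ug,Bg)=\|\nabla g\|_\rho^2-2\langle Ug,D\nabla g\rangle$. We insert this in the identity
$$a(Ug,Ug)=2\operatorname{Re}a(Ug,Bg)-a(Bg,Bg)+\|Ug-Bg\|_a^2$$
and obtain
$$a(Ug,Ug)-\|\nabla g\|_\rho^2=-4\operatorname{Re}\langle Bg,D\nabla g\rangle+8\operatorname{Re}\langle D\xi_g,D\nabla g\rangle+4\|D\xi_g\|_a^2 .\tag{4.3}$$
Since $\|D\xi_g\|_{H^1}\lesssim\|g\|_\rho$, the last two bounds follow from (4.2), (4.3) and Lemma 4.2 (iii). ∎

## 5 Global-in-time $V$-representability

*Proof of Theorem 2.2.* We take $\Omega=\mathbb R^3$. Lemma 4.2 (i) and Proposition 4.4 show that
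$$\mathcal R=\mathfrak h^1=\mathcal R_s,\tag{5.1}$$
with equivalent norms. By (4.1), $\Gamma:=PU$ extends to a bounded operator $\mathfrak h\to(\mathcal N,a)$. Likewise, the left-hand side of (4.3) equals $\langle g,Qg\rangle_\rho$ for a bounded self-adjoint operator $Q$ on $\mathfrak h$.

*Construction of the kernel.* Lemma 4.2 (ii), applied to $A^{-1}g$, gives $a(X,BA^{-1}g)=\langle X,Ug\rangle$ for all $X\in\mathcal H^1$. Thus $L^{-1}Ug=BA^{-1}g$, and therefore
$$\langle W,L^{-1}Ug\rangle=0\quad(W\in\mathcal N),\qquad\langle Ug',L^{-1}Ug\rangle=\langle g',A^{-1}g\rangle_\rho .\tag{5.2}$$
In particular $\Lambda_zUg=\Gamma g$, and (3.2) becomes
$$S_z=A-z^2A^{-1}+Q-\Gamma^*\Gamma-z^2\,\Gamma^*(M^2-z^2)^{-1}\Gamma .\tag{5.3}$$
The first two terms are the same for both systems. We define
$$f_0:=\tfrac12\big(Q-\Gamma^*\Gamma-Q_s+\Gamma_s^*\Gamma_s\big),\qquad K(t):=\tfrac12\big(\Gamma^*\cos(tM)\Gamma-\Gamma_s^*\cos(tM_s)\Gamma_s\big).\tag{5.4}$$
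These operators commute with complex conjugation. Since $\int_0^\infty e^{izt}\cos(tM)\,dt=-iz(M^2-z^2)^{-1}$, the function $f$ of (2.5) satisfies
$$f(z)=\tfrac12(S_z-S_{s,z}).\tag{5.5}$$

*Proof of (iii).* The analytic properties follow from (5.3) and (5.5). Let $z\notin\mathbb R$, $u\in\mathfrak h$ and $g=\chi(z)u$. By Proposition 3.1,
$$S_{s,z}g=S_zg-2f(z)g=-2\big(u+f(z)g\big),$$
so $g=\chi_s(z)(u+f(z)g)$. Exchanging the two systems gives a second identity:
$$\chi=\chi_s(1+f\chi),\qquad\chi=(1+\chi f)\chi_s .\tag{5.6}$$
Hence $1+\chi f$ is a two-sided inverse of $1-\chi_sf$. The kernel is unique because $\chi_s(z)$ is injective and $\chi(z)=\chi(\bar z)^*$ has dense range in $\mathfrak h$.

*Proof of (i) and (ii).* The operators $\chi\star$, $\chi_s\star$ and $\mathcal F$ are causal convolutions. Taking Laplace transforms, we see that the identities (5.6), with $\mathcal F$ in place of $f$, hold in the time domain on $C_c^\infty((0,\infty);\mathfrak h)$. For $u$ in this space and $g=\chi_s\star u$, Proposition 3.1 and (5.3) also give
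$$-2A^{-1}u=g+A^{-2}\ddot g+A^{-1}(Q_s-\Gamma_s^*\Gamma_s)g+A^{-1}\!\int_0^t\Gamma_s^*\cos\big((t-t')M_s\big)\Gamma_s\,\dot g(t')\,dt'.\tag{5.7}$$
By causality, these identities hold on $[0,T]$ for all smooth functions vanishing near $t=0$. We apply them to less regular functions after convolution with a mollifier supported in $(0,\infty)$, which commutes with all the operators involved.

Let $u\in W^{1,1}(0,T;\mathfrak h)$ and $g=\chi\star u$. Then $g(0)=0$ and
$$\dot g(t)=-2B^*\sin(tL)Bu(0)+(\chi\star\dot u)(t).$$
So $g$ is $C^1$, with $\|\dot g(t)\|_\rho\le2N(\|u(0)\|_\rho+\int_0^t\|\dot u\|_\rho)$. It follows that $u_s:=u+\mathcal Fg$ is continuous and satisfies the stated bound. The first identity in (5.6) gives $\chi_s\star u_s=g$, which is the existence statement in both (i) and (ii).

If $w\in L^1(0,T;\mathfrak h)$ and $\chi_s\star w=0$ on $[0,T]$, then (5.7) shows that all the mollifications of $w$ vanish on $[0,T]$. This proves uniqueness in (i).

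The difference $h$ of two solutions in (ii) satisfies $h=\chi_s\star\mathcal Fh$, and in particular $h(0)=0$. We apply $1+\chi\star\mathcal F$ and use the second identity in (5.6). This gives $h+\chi\star\mathcal Fh=\chi\star\mathcal Fh$, so $h=0$.

*Proof of (iv).* With $g=B_s^*X$, equation (2.6) reads
$$q_{s,\omega}(Y,X)+2\langle B_s^*Y,f(\omega)g\rangle_\rho=0\qquad\text{for all }Y\in\mathcal H^1_s .$$
This is equivalent to $X=X_{s,\omega}(g)$ and $(S_{s,\omega}+2f(\omega))g=0$. By (5.5), the last condition is $S_\omega g=0$, and Proposition 3.1 concludes the proof. ∎

## 6 General molecules

Without (2.4), we do not know whether $\mathcal R=\mathcal R_s$. The following lemma, proved in Section 8.5, replaces this equality.

**Lemma 6.1.** *If $u\in\mathfrak h$ is polynomially bounded, $z\notin\pm\sigma(L)$ and $|\operatorname{Re}z|<I-\alpha^2/4$, then $\chi(z)u\in\mathcal R_s$.*

*Proof of Theorem 2.5.*

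*Proof of (i).* Invertibility is Proposition 3.1, and $\mathfrak h^1_c\subset\mathcal R$ by Proposition 4.4. Compactly supported vectors are dense in $\mathcal H^1$: cut off symmetrically, and restore orthogonality to $\Psi$ with a multiple of a fixed compactly supported vector. Their images under $B^*$ lie in $\mathfrak h^1_c$ by Lemma 4.2 (i), so $\mathfrak h^1_c$ is dense in $\mathcal R$. The same holds for $\mathcal R_s$.

*Proof of (ii).* Take $X=Ug$ and $X'=Ug'$ in (3.2). By (4.1), $\|\Lambda_zUg\|_a\lesssim(1+|z|^2)\|g\|_\rho$. Together with (4.1) and polarization, this shows that
$$S_z(g',g)-\langle\nabla g',\nabla g\rangle_\rho$$
is bounded for the $L^2$ norm on the ball. It is holomorphic outside $\pm\sigma(M)$, with at most simple poles at the isolated points of this set. The gradient term cancels in $f(z)=\frac12(S_z-S_{s,z})$.

*Proof of (iii).* Let $P_\nu$ be the $a$-orthogonal projection onto $\mathcal N_\nu:=\{X\in\mathcal H^1\mid B^*X\in V_\nu\}$. By (i) and (4.1), $\bigcup V_\nu$ is dense in $\mathcal R$, so $P_\nu$ increases strongly to $1$. For $z\notin\mathbb R$ and $u\in\mathfrak h$, the vector
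$$X_\nu:=(1-z^2P_\nu L^{-2}P_\nu)^{-1}P_\nu L^{-1}Bu\in\mathcal N_\nu\tag{6.1}$$
satisfies (3.1) for all $Y\in\mathcal N_\nu$. Since $\mathcal N\subset\mathcal N_\nu$, we get $S_z(g',B^*X_\nu)=\langle g',u\rangle_\rho$ for all $g'\in V_\nu$.

The restriction of $\chi^{-1}=-\frac12S_z$ to $V_\nu$ is therefore invertible, with inverse $u\mapsto-2B^*X_\nu$. The same holds for $\chi_s^{-1}$. The restriction of $\chi^{-1}$ equals $\chi_{s,\nu}^{-1}-f_\nu$, so its inverse is the unique solution $\chi_\nu$ of the Dyson equation.

Formula (6.1) provides the meromorphic continuation. The max-min values of $P_\nu L^{-2}P_\nu$ increase to those of $L^{-2}$, and $\sigma_{\rm ess}(L)=[I,\infty)$ by the HVZ theorem. Hence, on each compact subset of $\mathbb C\setminus\pm\sigma(L)$, the inverses in (6.1) are uniformly bounded for large $\nu$. Strong convergence follows.

*Proof of (iv).* Let $g=\chi(z)u$. Existence and uniqueness of $u_s=-\frac12S_{s,z}g$ follow from Lemma 6.1 and Proposition 3.1. For $g'\in\mathfrak h^1$ supported in a fixed ball and $X=X_z(g)$, Lemma 4.2 gives
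$$S_z(g',g)=\langle\nabla g',\nabla g\rangle_\rho-2\langle D\nabla g',X\rangle-2a(D\xi_{g'},X)-z^2\langle Ug',L^{-1}X\rangle .$$
The last three terms are $O(\|g'\|_\rho)$. The same holds for $S_{s,z}$, so $\langle g',u_s-u\rangle_\rho=O(\|g'\|_\rho)$. Thus $u_s$ is represented by a function in $L^2_{\rm loc}$, unique up to a constant. ∎

## 7 Size of the memory term

In this section, Assumption 2.1 and (2.4) hold. The correlation part of the kinetic stress tensor and the correlation kinetic energy are
$$\Pi_c:=[\![\nabla_1\Psi\otimes\nabla_1\Psi]\!]-[\![\nabla_1\Phi\otimes\nabla_1\Phi]\!],\qquad T_c:=\int\operatorname{tr}\Pi_c=\|\nabla\Psi\|^2-\|\nabla\Phi\|^2 .$$

**Theorem 7.1 (Short-wavelength limit and lower bound on the memory).** *Let $\eta\in C_c^\infty(\mathbb R^3;\mathbb R)$, let $e$ be a unit vector, and let $g_k$ be the orthogonal projection of $\eta(x)e^{ike\cdot x}$ onto $\mathfrak h$. For every $z\notin\Sigma$,*
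$$\lim_{k\to\infty}\langle g_k,f(z)g_k\rangle_\rho=-2\int\eta^2\,e\cdot\Pi_ce,\qquad\lim_{k\to\infty}\langle g_k,K(0)g_k\rangle_\rho=8\int\eta^2\,e\cdot\Pi_ce .\tag{7.1}$$
*Moreover $T_c>0$ and, for every frequency-independent bounded operator $f^{\rm ad}$,*
$$\|K(0)\|\ge\frac{8T_c}{3N},\qquad\sup_{y\ge0}\|f(iy)-f^{\rm ad}\|\ge\frac{4T_c}{3N}.\tag{7.2}$$

The proof is given in Section 8.6. The limits (7.1) are the inhomogeneous versions of formulas derived for the uniform electron gas [Hol87, IG87]. The first shows that $f(z)$ is not compact. By (7.2), no adiabatic kernel is exact, or even uniformly close to the exact one.

For two electrons, the error made by neglecting the memory has a sign. Replacing $f(\omega)$ by $f_0$ in (2.6) and taking $X=B_sg$ gives $(A+2f_0)g=\omega^2A^{-1}g$. This is the adiabatically exact approximation, studied numerically in [TK09].

**Corollary 7.2 (Adiabatic excitation energies are upper bounds).** *Let $N=2$ and $\sum_mZ_m>1$. Let $\omega_n$ be the $n$-th min-max value of $L$ on spin singlets, and let $\omega_n^{\rm ad}$ be the square root of the $n$-th min-max value of $\langle g,(A+2f_0)g\rangle_\rho/\langle g,A^{-1}g\rangle_\rho$ on $\mathfrak h^1$. Then $\omega_n\le\omega_n^{\rm ad}$ for all $n\ge1$.*

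The proof is given in Section 8.7.

## 8 Proofs

### 8.1 Proof of Lemma 4.1

We use the regularizing factor of [HHS01]. Let $\vartheta$ be compactly supported, equal to $|x|$ near $0$, and smooth elsewhere. Set
$$J:=-\frac12\sum_{j,m}Z_m\vartheta(x_j-R_m)+\frac14\sum_{j<k}\vartheta(x_j-x_k),$$
omitting the second sum for the Kohn–Sham system. The functions $J$, $\nabla J$ and $\Delta J-\mathcal V$ are bounded. Each spin component of $\widetilde\Psi=e^{-J}\Psi$ solves
$$\Delta\widetilde\Psi+2\nabla J\cdot\nabla\widetilde\Psi+\big(|\nabla J|^2+\Delta J-\mathcal V\big)\widetilde\Psi=0,\tag{8.1}$$
an equation with bounded coefficients. Interior $W^{2,p}$ estimates [GT01, Chapter 9] give, uniformly in $\mathbf x$,
$$|\nabla\Psi(\mathbf x)|^2\lesssim\int_{|\mathbf y-\mathbf x|<1}|\Psi(\mathbf y)|^2\,d\mathbf y .\tag{8.2}$$
Integration over $x_2,\dots,x_N$ yields $\tau\lesssim\bar\rho\le N$. Since $|\nabla\sqrt\rho|^2\le\tau$, the function $\sqrt\rho$ is Lipschitz.

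On an admissible set we have $\bar\rho\lesssim\rho$, either by positivity and continuity or by (2.4). This proves the bounds on $\tau$ and $b$. Next, integrating $\Delta(\Psi^2)$ over $x_2,\dots,x_N$ gives
$$\tfrac12\Delta\rho=\tau+[\![\mathcal V\Psi^2]\!].\tag{8.3}$$
Apart from $v(x_1)$, each singular term of $\mathcal V$ involves a variable $x_k$ with $k\ge2$. By Hardy's inequality in that variable, it contributes $O(\sqrt{\rho\tau})$ to (8.3). This proves the bound on $\operatorname{div}b=\Delta\rho/(2\rho)-2|b|^2$. ∎

### 8.2 Proof of Lemma 4.2

In (i)–(iii), we may assume by density that $g$ and $\xi$ are smooth and compactly supported in $\Omega$. For $h$ supported in $\Omega$, Lemma 4.1 and antisymmetry give
$$\|h(x_j)\Psi\|+\|h(x_j)\nabla\Psi\|\lesssim\|h\|_\rho .\tag{8.4}$$

*Proof of (i).* The bound on $Bg$ follows from (8.4). For $h=h(x_1)$ real, smooth and compactly supported in $\Omega$, integration by parts gives
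$$\|h\nabla^2\Psi\|^2\le\|h\Delta\Psi\|^2+C\,\big\||\nabla h|\nabla\Psi\big\|\,\|h\nabla^2\Psi\| .$$
Also $\|h\Delta\Psi\|=\|\mathcal Vh\Psi\|\lesssim\|h\Psi\|_{H^1}$. Hence $\|h\nabla^2\Psi\|\lesssim\|h\|_{H^1_\rho}$.

From $|\nabla^2\rho|\lesssim\tau+\sqrt\rho\,[\![|\nabla^2\Psi|^2]\!]^{1/2}$ we then get $\|h\nabla b\|_\rho\lesssim\|h\|_{H^1_\rho}$. These two estimates and (8.4) bound all the terms of $\nabla(D\xi)$.

Finally, the Cauchy–Schwarz inequality gives, for any $X\in H^1(\mathbb R^{3N})$,
$$\sqrt\rho\,\Big|\nabla\frac{[\![\Psi X]\!]}\rho\Big|\le[\![|\nabla_1X|^2]\!]^{1/2}+3\sqrt{\tau/\rho}\;[\![|X|^2]\!]^{1/2},\tag{8.5}$$
which proves the third bound.

*Proof of (ii).* Let $G=\sum_jg(x_j)$. Testing the equation for $\Psi$ against $G\overline X$, we find
$$a(X,G\Psi)=\int\nabla G\cdot\big(\Psi\nabla\overline X-\overline X\nabla\Psi\big)=N\int\nabla g(x_1)\cdot\big(\nabla_1(\Psi\overline X)-2\overline X\nabla_1\Psi\big).$$
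The first identity follows from $\nabla[\![\Psi X]\!]=\rho\nabla B^*X+2b[\![\Psi X]\!]$. The second follows by taking $X=G\Psi$ in the middle expression.

*Proof of (iii).* For $p\in\{1,2\}$, consider the vector field on $\mathbb R^{3N}$
$$\mathbf F_p:=(\Psi_1,\dots,\Psi_p,\nabla_{p+1}\Psi,\dots,\nabla_N\Psi).$$
The only second derivatives of $\Psi$ in its divergence form the full Laplacian $\Delta\Psi=\mathcal V\Psi$. By Lemma 4.1, when $x_1,\dots,x_p\in\Omega$,
$$|\mathbf F_p|\lesssim|\nabla\Psi|+|\Psi|,\qquad|\operatorname{div}\mathbf F_p|\lesssim|\nabla\Psi|+\Upsilon|\Psi| .$$
Now
$$\langle X,D\nabla g\rangle=-N\int g(x_1)\big(\nabla\overline X\cdot\mathbf F_1+\overline X\operatorname{div}\mathbf F_1\big).$$
The first bound follows from (8.4) and $\|\Upsilon X\|\lesssim\|X\|_{H^1}$.

In $\langle Bg,D\nabla g\rangle$, the terms in which $g$ and $\nabla g$ act on the same particle vanish, because $[\![\Psi\Psi_1]\!]=0$. Symmetrizing the other terms in $x_1,x_2$ and integrating by parts, we obtain
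$$\operatorname{Re}\langle Bg,D\nabla g\rangle=-\frac{N(N-1)}2\int\overline{g(x_1)}\,g(x_2)\operatorname{div}(\Psi\mathbf F_2).\tag{8.6}$$
Here $|\operatorname{div}(\Psi\mathbf F_2)|\lesssim|\nabla\Psi|^2+\Upsilon\Psi^2$, and the non-singular terms are controlled by (8.4). Each singular term of $\Upsilon$ has the form $|x_k-y|^{-1}$ with $y$ independent of $x_k$. Choose $l\in\{1,2\}$ with $l\ne k$. Hardy's inequality in $x_k$ bounds the corresponding integral by
$$\|g(x_{3-l})\Psi\|\;\big\|g(x_l)|x_k-y|^{-1}\Psi\big\|\le2\|g(x_{3-l})\Psi\|\,\|g(x_l)\nabla_k\Psi\|\lesssim\|g\|_\rho^2 .$$

*Proof of (iv).* Since $g=-\operatorname{div}\xi-2b\cdot\xi$, we have
$$\Psi\,(Bg-2D\xi)=-\sum_j\operatorname{div}_j\big(\xi(x_j)\Psi^2\big).$$
The fields $\xi(x_j)\Psi^2$ are in $W^{1,1}$ by (8.4). Integration over $x_2,\dots,x_N$ therefore removes the terms $j\ge2$, and $[\![\Psi(Bg-2D\xi)]\!]=-\operatorname{div}(\rho\xi)=\rho g$. ∎

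### 8.3 Proof of Lemma 4.3

On a ball, the divergence has a bounded linear right inverse from the $L^2$ functions of integral zero to $H^1_0$ (Bogovskii's operator, see [Gal11, Section III.3]). We apply it to $-\rho g$ and divide by the positive Lipschitz function $\rho$.

Now let $\Omega=\mathbb R^3$ and $\gamma:=\inf\sigma(L_s)>0$. Lemma 4.2 (ii) for the Kohn–Sham system gives, for $g\in\mathfrak h^1$,
$$\|\nabla g\|_\rho^2\ge\gamma\|B_sg\|^2=\gamma\Big(\|g\|_\rho^2-2\sum_{i,j}\Big|\int g\varphi_i\varphi_j\Big|^2\Big).$$
The last sum is a bounded form of finite rank, so $\sigma_{\rm ess}(A)\subset[\gamma,\infty)$. Since $A$ is injective on $\mathfrak h$, it has a bounded inverse. (See also [Can+26] on the invertibility of this operator.)

The function $w=A^{-1}g$ satisfies $\|\nabla w\|_\rho\lesssim\|g\|_\rho$ and $\Delta w=-g-2b\cdot\nabla w$. We multiply the interior estimate
$$\int_{\mathbb B(x,1)}|\nabla^2w|^2\lesssim\int_{\mathbb B(x,2)}\big(|\Delta w|^2+|\nabla w|^2\big)$$
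by $\rho(x)$ and integrate in $x$. By (2.4), this gives $\|\nabla^2w\|_\rho\lesssim\|g\|_\rho$. ∎

### 8.4 Proof of Proposition 2.3

*Proof of (i).* Place the nucleus at the origin. Since $E$ is simple, $\rho$ is radial. For a rotation $O$, the rotated determinant has the same density and kinetic energy as $\Phi$, so it equals $\pm\Phi$. Subtracting the two eigenvalue equations gives $B_s(v_s\circ O-v_s)=0$. By Proposition 4.4 on balls, $B_s^*$ has dense range, so $B_s$ is injective. Hence $v_s$ is radial.

Consequently $\rho$ is a finite sum of terms $(2\ell+1)y(r)^2/(2\pi r^2)$, where each $y$ is an eigenfunction of a radial Schrödinger operator, with eigenvalue below its essential spectrum. By Sturm's oscillation theorem, $y$ has finitely many zeros. For large $r$, the function $p=y'/y$ is therefore defined and satisfies $p'\le C-p^2$. It cannot go below $-\sqrt C$, since it would then blow up at a finite radius, and it decreases when it exceeds $\sqrt C$. Thus $p$ is bounded, which gives (2.4) at infinity. Lemma 4.1 covers bounded regions.

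*Proof of (ii).* By the Zhislin and HVZ theorems [Zhi60, RS78], $E$ is an isolated eigenvalue and $I=\inf\sigma(-\Delta+v)-E$. By the Perron–Frobenius argument, $E$ is simple and $\Psi$ is a singlet with positive spatial part.

The relations (8.1)–(8.3) do not use Assumption 2.1 (ii). Harnack's inequality for (8.1), together with (8.2), gives $|\nabla\Psi|\lesssim|\Psi|$. So $\tau\lesssim\rho$ on $\mathbb R^3$, and (2.4) holds.

Let $v_s:=\Delta\sqrt\rho/\sqrt\rho$. Following [HH77], we rewrite (8.3) as
$$(v_s-v)\rho=[\![|\Psi_1|^2]\!]+[\![\,|\nabla_2\Psi|^2+\big(v(x_2)+|x_1-x_2|^{-1}-E\big)\Psi^2]\!].$$
The right-hand side lies between $I\rho$ and $C\rho$. Hence $v_s-v$ is bounded and $\sigma_{\rm ess}(-\Delta+v_s)\subset[I,\infty)$. The positive eigenfunction $\sqrt\rho$, with eigenvalue $0$, is thus a simple isolated ground state. Occupying it twice gives $\Phi$. ∎

### 8.5 Proof of Lemma 6.1

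*Exponential decay.* We use Agmon's method [Agm82]. Let $|\mathbf x|_\infty:=\max_j|x_j|$. Suppose that $\Theta\in H^2$ is antisymmetric and
$$(H-E-\zeta)\Theta=F,\qquad e^{\beta|\mathbf x|_\infty}F\in L^2,\qquad\beta^2+\operatorname{Re}\zeta<I .$$
The antisymmetric functions $\Theta_n:=e^{\beta\min(|\mathbf x|_\infty,n)}\Theta$ satisfy
$$\langle\Theta_n,(H-E)\Theta_n\rangle\le(\beta^2+\operatorname{Re}\zeta)\|\Theta_n\|^2+C\|\Theta_n\| .$$
If $\|\Theta_n\|\to\infty$, then $\Theta_n/\|\Theta_n\|$ tends weakly to zero, and this inequality contradicts the definition of $I$. Hence $(\Theta_n)$ is bounded in $L^2$, and then in $H^1$.

It follows that $e^{\beta\sqrt{1+|x_1|^2}}\,\Theta$ is in $H^1$, and then in $H^2$ by the equation and Hardy's inequality. The Sobolev embedding in the variable $x_1\in\mathbb R^3$ yields
$$[\![|\Theta|^2]\!](x)\lesssim e^{-2\beta|x|}.\tag{8.7}$$

Choose $\beta>\alpha/2$ with $\beta^2<I-|\operatorname{Re}z|$. Applying the argument to $\Psi$, with a slightly larger exponent, gives $e^{\beta|\mathbf x|_\infty}Bu\in L^2$. Therefore (8.7) holds for $\Theta:=(L-z)^{-1}Bu+(L+z)^{-1}Bu$.

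*A Kohn–Sham lift.* Let $g=\chi(z)u=-B^*\Theta$. Lemma 4.1, for both systems, gives $\tau+|\nabla\varphi_i|^2\lesssim\bar\rho$. With (8.5) and (8.7), we obtain
$$\int|\nabla(g\varphi_i)|^2\lesssim\|\nabla\Theta\|^2+\int\frac{\bar\rho}{\rho}\,e^{-2\beta|x|}\,dx .$$
The last integral is finite, as one sees by covering $\mathbb R^3$ with unit balls and using $2\beta>\alpha$. So $g\varphi_i\in H^1$.

Choose $\theta_j\in C_c^\infty$ with $\int\varphi_i\theta_j=\delta_{ij}$, and set
$$\zeta_i:=g\varphi_i-\sum_j\Big(\int g\varphi_i\varphi_j\Big)\theta_j .$$
These $H^1$ functions are orthogonal to all the occupied orbitals. The derivative $X$ at $\varepsilon=0$ of the determinant built on the $\varphi_i+\varepsilon\zeta_i$ belongs to $\mathcal H^1_s$, and $B_s^*X=2\rho^{-1}\sum_i\varphi_i\zeta_i$. Hence $g-B_s^*X\in\mathfrak h^1_c\subset\mathcal R_s$, so $g\in\mathcal R_s$. ∎

### 8.6 Proof of Theorem 7.1

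Let $w_k:=k^{-2}\eta e^{ike\cdot x}$. The function $-\Delta w_k-2b\cdot\nabla w_k$ belongs to $\mathfrak h^1_c$ and equals $\eta e^{ike\cdot x}+O(1/k)$ uniformly. As $f(z)$ and $K(0)$ are bounded, we may use it in place of $g_k$, and then $\xi_{g_k}=\nabla w_k$. Set
$$Y_k:=D\nabla w_k,\qquad G_j:=\eta(x_j)e^{ike\cdot x_j}\,e\cdot\Psi_j,$$
$$\mu:=\sum_j\|G_j\|^2=\int\eta^2\Big([\![|e\cdot\nabla_1\Psi|^2]\!]-\rho\,(e\cdot b)^2\Big).$$
Note that $\mu-\mu_s=\int\eta^2e\cdot\Pi_ce$.

*Limit of $Q$.* In $L^2$, we have $Y_k=O(1/k)$ and $\nabla_jY_k=-eG_j+O(1/k)$. Hence $\|Y_k\|_a^2\to\mu$ and, uniformly for $X$ in the unit ball of $\mathcal H^1$,
$$a(X,Y_k)=\Big\langle X,\sum_je\cdot\nabla_jG_j\Big\rangle+O(1/k).$$
By Lemma 4.2 (iii), we also have $\langle X,D\nabla g_k\rangle=\langle X,D\nabla(\eta e^{ike\cdot x})\rangle+O(1/k)$.

Both $\sum_je\cdot\nabla_jG_j$ and $D\nabla(\eta e^{ike\cdot x})$ equal $ik\sum_jG_j$, up to terms $e^{ike\cdot x_j}F_j$ with $F_j\in L^2$ independent of $k$. Such terms tend to zero in $H^{-1}$. Therefore
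$$\sup_{\|X\|_a\le1}\big|\langle X,D\nabla g_k\rangle-a(X,Y_k)\big|\to0 .\tag{8.8}$$
By (8.6) and the Riemann–Lebesgue lemma, $\operatorname{Re}\langle Bg_k,D\nabla g_k\rangle\to0$. Formula (4.3) now gives $\langle g_k,Qg_k\rangle_\rho\to8\mu+4\mu=12\mu$.

*Limit of $\Gamma$.* By (4.2) and (8.8), $\Gamma g_k=-4PY_k+o(1)$ in $\mathcal H^1$. The term $j=1$ of $Y_k$ does not contribute to $B^*Y_k$. The other terms and their $x_1$-gradients are $O(1/k)$ in $L^2$, so $B^*Y_k\to0$ in $\mathfrak h^1$ by (8.5).

By (5.1), this means $\|(1-P)Y_k\|_a\to0$. Thus $\Gamma g_k=-4Y_k+o(1)$ in $\mathcal H^1$, and
$$\|\Gamma g_k\|_a^2\to16\mu,\qquad\|M^{-1}\Gamma g_k\|_a^2=\langle\Gamma g_k,L^{-1}\Gamma g_k\rangle\to0 .$$
The second limit shows that the last term of (5.3) does not contribute. Subtracting the Kohn–Sham limits and using (5.4), we obtain (7.1).

*Lower bounds.* The second limit in (7.1) gives $8\int\eta^2e\cdot\Pi_ce\le\|K(0)\|\int\eta^2\rho$. Letting $\eta$ increase to $1$ and summing over three orthogonal directions, we get $8T_c\le3N\|K(0)\|$. Since $f(0)=f_0$ and $f(iy)\to f_0+K(0)$ strongly as $y\to\infty$, the second bound in (7.2) follows.

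Finally, $T_c=\langle\Psi,H_s\Psi\rangle-\langle\Phi,H_s\Phi\rangle\ge0$, with equality only if $\Psi=\pm\Phi$. In that case, subtracting the two eigenvalue equations shows that $\sum_{j<k}|x_j-x_k|^{-1}$ is essentially bounded on $\{\Phi\ne0\}$. This is impossible, since the pair density of a closed-shell determinant is at least $\frac12\rho(x)\rho(y)>0$. ∎

### 8.7 Proof of Corollary 7.2

For $N=2$, the spatial part of $\Phi$ is $\frac12\sqrt{\rho(x_1)\rho(x_2)}$, so $D_s=0$. By (4.2) and (4.3), $\Gamma_s=0$ and $Q_s=0$, and hence $S_0=A+2f_0$.

The lift $X_0(g)=Ug-\Gamma g$ minimizes $\|\cdot\|_a$ among the lifts of $g$. It is a singlet, because the singlet projection commutes with $L$ and leaves $B^*X$ unchanged. By the definition of $S_0$ and by (5.2),
$$\|X_0(g)\|_a^2=\langle g,(A+2f_0)g\rangle_\rho,\qquad\langle X_0(g),L^{-1}X_0(g)\rangle\ge\langle g,A^{-1}g\rangle_\rho .$$
Thus the injective linear map $g\mapsto L^{-1/2}X_0(g)$ sends $g$ to a singlet whose Rayleigh quotient for $L^2$ is at most the adiabatic quotient of $g$. The min-max principle gives $\omega_n^2\le(\omega_n^{\rm ad})^2$. ∎
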